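\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\header}[1]{\par\vspace{1.5mm}\noindent\textbf{#1}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\epi}{\hat{\pi}}
\newcommand{\dout}{d_{out}}

\title{Personalized PageRank to a Target Node, by Taking Square Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Personalized PageRank (PPR) value $\pi(s,t)$ is the chance that a
discounted random walk started at $s$ stops at $t$. A \emph{single-target
query} fixes $t$ and estimates this value for all sources $s$. Wang, Wei, Gan,
Wang and Huang (KDD 2020) showed that their Randomized Backward Search (RBS)
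achieves constant relative error above a threshold $\delta$ in expected time
$\tilde O(\sum_u\pi(u,t)/\delta)$, and additive error $\e$ in expected time
$\tilde O(\sum_u\sqrt{\dout(u)}\,\pi(u,t)/\e)$. We give one short proof of both
theorems. The idea is to measure relative error by the difference of square
roots. In this distance the random noise has the same bound at every node, and
an exact backward step is a contraction, so the errors add up to a geometric
series. The proof computes no variance and uses no martingale inequality or
median trick. It shows that a single run of the unchanged algorithm is accurate
at all sources with high probability.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Personalized PageRank (PPR)} scores how close one node of a graph is to
another~\cite{page}. Let $G=(V,E)$ be a directed graph with $n$ nodes, $m$ edges
and average degree $\bar d=m/n$. An \emph{$\alpha$-discounted random walk} stops
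with probability $\alpha$ before each move, and otherwise follows a uniformly
random outgoing edge. We write $\pi(s,t)$ for the probability that such a walk
from $s$ stops at $t$. Thus $\sum_t\pi(s,t)=1$, while
$\pi(t)=\frac1n\sum_s\pi(s,t)$ is the PageRank of $t$.

This paper concerns the estimation of $\pi(s,t)$ for one target $t$ and all
sources $s$. Wang, Wei, Gan, Wang and Huang~\cite{rbs} solved this problem with
\emph{Randomized Backward Search (RBS)}. The algorithm and its complexity bounds
are theirs. Our contribution is a simpler proof.

\subsection{Motivations}

RBS is a subroutine for PPR heavy hitters, SimRank and approximate PPR
matrices~\cite{rbs}, and its randomized push has since been used in nearly
optimal algorithms for other PPR problems~\cite{directed,undirected}. The
algorithm takes a few lines to state. Its analysis is longer, for two reasons.
Each level of the search is computed from the random outcome of the previous
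one, so the estimates are correlated across nodes and across levels. Moreover,
nodes with large values make large errors, and one must show that these do not
swamp the nodes with small values. We avoid the first difficulty by a union
bound and the second by a change of distance.

\subsection{Problem Definition and Contributions}

\header{Problem definition.} A query returns a list of nonzero estimates
$\epi(s,t)$. Every source missing from the list has estimate $0$. We use the two
accuracy requirements of~\cite{rbs}.

\begin{definition}[Additive error]
The estimates have additive error $\e\in(0,1]$ if
$|\epi(s,t)-\pi(s,t)|\le\e$ for all $s\in V$.
\end{definition}

\begin{definition}[Relative error]
The estimates meet the relative error threshold $\delta\in(0,1]$ if
$|\epi(s,t)-\pi(s,t)|\le\frac1{10}\pi(s,t)$ for all $s$ with $\pi(s,t)>\delta$.
\end{definition}

\header{Contributions.} Table~\ref{tbl:compare} compares our proof with the
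original one.
\begin{itemize}
\item We prove both main theorems of~\cite{rbs}, for arbitrary and for random
targets, by the same argument. It rests on the triangle inequality and a tail
bound for independent coin flips.
\item We obtain high probability from one execution of RBS. The proof
in~\cite{rbs} takes medians over $O(\log n)$ executions.
\end{itemize}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\caption{Ingredients of the two accuracy proofs.}\label{tbl:compare}
\begin{tabular}{|l|l|l|}\hline
 & Wang et al.~\cite{rbs} & Ours\\ \hline
One level & conditional variance & tail bound for coin flips\\ \hline
Level to level & total variance, convexity, induction & geometric series\\ \hline
Sum of the levels & one argument for each error type & triangle inequality\\ \hline
High probability & Chebyshev, median trick, union bound & union bound\\ \hline
\end{tabular}
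\end{table}

\section{Preliminary}\label{sec:pre}

As in~\cite{rbs}, $\alpha\in(0,1)$ is a constant. The graph has $n\ge2$ nodes
and no parallel edges, and every node has an outgoing edge. We write $N_{in}(u)$
and $N_{out}(u)$ for the neighbor sets of $u$, and $\dout(u)=|N_{out}(u)|$.
Arithmetic, uniform random draws and dictionary operations have unit cost. The
symbol $\log$ denotes the base-$2$ logarithm, and $\tilde O$ and $\tilde\Theta$
hide factors polylogarithmic in $n$, $1/\delta$ and $1/\e$.

\subsection{Existing Methods}

\header{Power Method.} Fix the target $t$. Let $\pi_\ell(u)$ be the probability
that the walk from $u$ stops at $t$ after exactly $\ell$ moves, so that
$\pi(u,t)=\sum_{\ell\ge0}\pi_\ell(u)$. The vector $\pi_0$ equals $\alpha$ at $t$
and $0$ elsewhere. Conditioning on the first move gives
\begin{equation}\label{eq:power}
\pi_{\ell+1}=Q\pi_\ell,\qquad\text{where}\quad
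(Qx)(u)=\frac{1-\alpha}{\dout(u)}\sum_{v\in N_{out}(u)}x(v).
\end{equation}
The Power Method evaluates~\eqref{eq:power} exactly, at a cost of $O(m)$ per
level.

\header{Backward Search.} The local method of~\cite{andersen,lofgren} propagates
mass only from nodes that hold enough of it, but reads all their in-neighbors.
For a random target it reaches additive error $\e$ in time $O(\bar d/\e)$.

\header{Randomized pushes.} RBS, like the earlier backward walk of
PRSim~\cite{prsim}, reads only a random part of each in-neighbor list. The
analysis in~\cite{rbs} is the closest to ours in scope. It bounds the variance
of each level by induction. (In the additive case it then adds these variances,
although the levels are dependent. Our proof has no such step.) Later analyses
of related algorithms bound the variance of the whole estimator by conditioning
on one level after another~\cite{agp,setpush,agp2}, or apply Freedman's
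inequality to a stopped martingale~\cite{indegree}. Exponential tail bounds are
therefore not new to the subject, and we claim no novelty for applying them
level by level.

\header{Tail bounds.} We use two classical inequalities. The first is
Hoeffding's~\cite{hoeffding}. The second is a form of the Chernoff bound, due to
Okamoto~\cite{okamoto} in the binomial case. Its short proof is in
Appendix~\ref{app:tail}.

\begin{proposition}\label{pro:tail}
Let $B$ be a sum of at most $d$ independent $\{0,1\}$-valued random variables,
and let $\mu=\E[B]$. For every $a>0$,
\begin{align}
\Pr\big[\,|B-\mu|>a\sqrt d\,\big]&\le2e^{-2a^2},\label{eq:hoeffding}\\
\Pr\big[\,|\sqrt B-\sqrt\mu|>a\,\big]&\le2e^{-a^2}.\label{eq:okamoto}
\end{align}
\end{proposition}

\subsection{Other related work}

Tight bounds for PPR queries in several access models are known for
directed~\cite{directed} and undirected~\cite{undirected} graphs. The tools of
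our proof come from elsewhere. Taking the square root of a count to equalize its
fluctuations is an old statistical device~\cite{bartlett}. The case $p=2$ of
Lemma~\ref{lem:sum} below is the familiar convexity of the squared Hellinger
distance. Controlling a perturbed iteration by contraction is standard in
numerical analysis; see Lim and Weare~\cite{fri} for randomly sparsified
iterations. What we add is the observation that, in the square-root distance,
RBS is such an iteration.

\section{The RBS Algorithm}\label{sec:alg}

\header{High-level ideas.} RBS runs the iteration~\eqref{eq:power} with
randomized rounding. Its parameters are a number $\theta\in(0,1)$ and a function
$\lambda$, which is either $\lambda(u)=1$ or $\lambda(u)=\sqrt{\dout(u)}$. They
give each node $u$ a smallest allowed increment
\[
q(u)=\alpha\theta/\lambda(u).
\]
Suppose that an exact step would send the amount $\Delta$ from $v$ to an
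in-neighbor $u$. If $\Delta\ge q(u)$, then RBS sends $\Delta$. Otherwise it
sends $q(u)$ with probability $\Delta/q(u)$, and nothing with the remaining
probability.

\header{Sorted adjacency lists.} Following~\cite{rbs}, we assume that each list
$N_{in}(v)$ is ordered by nondecreasing out-degree. One counting sort achieves
this in $O(m+n)$ time, before any query is made. The ratio $\Delta/q(u)$ is
proportional to $\lambda(u)/\dout(u)$, so it is nonincreasing along the list.
Hence, if $v$ uses one random number for its whole list, the in-neighbors that
receive something form a prefix.

\header{Algorithm description.} Algorithm~\ref{alg:rbs} is Algorithm~2
of~\cite{rbs} with its two inner loops written as one. We call each execution of
line~\ref{line:push} a \emph{push}. All vectors are stored as dictionaries with
default value $0$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Randomized Backward Search~\cite{rbs}}\label{alg:rbs}
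\KwIn{graph $G$ with sorted lists, target $t$, parameters $\alpha$, $\theta$, $\lambda$}
$L\gets\lceil\log_{1-\alpha}\theta\rceil$, \ $\epi_0(t)\gets\alpha$\;
\For{$\ell=0,\dots,L-1$}{
  \For{each $v$ with $\epi_\ell(v)>0$}{
    draw a fresh uniform $r\in(0,1)$\;
    \For{each $u\in N_{in}(v)$, in sorted order}{
      $\Delta\gets(1-\alpha)\,\epi_\ell(v)/\dout(u)$\;
      \lIf{$\Delta<r\,q(u)$}{\textbf{break}}
      $\epi_{\ell+1}(u)\gets\epi_{\ell+1}(u)+\max\{\Delta,q(u)\}$\label{line:push}\;
    }
  }
}
\Return the nonzero values of $\epi(s,t)=\sum_{\ell=0}^{L}\epi_\ell(s)$\;
\end{algorithm}

\section{Analysis}\label{sec:analysis}

We prove the two main theorems of~\cite{rbs} in the following form.

\begin{theorem}\label{thm:relative}
With $\lambda(u)=1$ and a suitable $\theta=\tilde\Theta(\delta)$, one run of
Algorithm~\ref{alg:rbs} satisfies, with probability at least $1-1/n$,
\[
|\epi(s,t)-\pi(s,t)|\le\tfrac1{10}\max\{\pi(s,t),\delta\}
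\qquad\text{for all }s\in V.
\]
The expected time is $\tilde O(n\pi(t)/\delta)$ for every target $t$, and
$\tilde O(1/\delta)$ for a uniformly random target.
\end{theorem}

\begin{theorem}\label{thm:additive}
With $\lambda(u)=\sqrt{\dout(u)}$ and a suitable $\theta=\tilde\Theta(\e)$, one
run of Algorithm~\ref{alg:rbs} has additive error $\e$ with probability at least
$1-1/n$. The expected time is
\[
\tilde O\Big(\frac1\e\sum_{u\in V}\sqrt{\dout(u)}\,\pi(u,t)\Big)
\]
for every target $t$, and $\tilde O(\sqrt{\bar d}/\e)$ for a uniformly random
target.
\end{theorem}

To treat both theorems at once, define a distance between numbers $x,y\ge0$ by
\[
D(x,y)=\big|x^{1/p}-y^{1/p}\big|,\qquad
p=\begin{cases}
2&\text{for relative error, where }\lambda(u)=1,\\
1&\text{for additive error, where }\lambda(u)=\sqrt{\dout(u)}.
\end{cases}
\]
The reason for the square root is as follows. When $\lambda(u)=1$, rounding
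perturbs a value $x$ by up to about $\sqrt{\theta x}$, which varies from node to
node. It perturbs $\sqrt x$ by up to about $\sqrt\theta$, whatever $x$ is.

Our first lemma says that $D$ behaves well under sums. In particular it makes
$Q$ a contraction, because the weights in each row of $Q$ add up to $1-\alpha$.

\begin{lemma}\label{lem:sum}
For finitely many numbers $w_i,x_i,y_i\ge0$,
\[
D\Big(\sum_iw_ix_i,\ \sum_iw_iy_i\Big)^p\le\sum_iw_i\,D(x_i,y_i)^p.
\]
\end{lemma}

Next, each level of RBS is close to an exact step from the level before it.

\begin{lemma}\label{lem:step}
For all $0\le\ell<L$ we have $\E[\epi_{\ell+1}\mid\epi_\ell]=Q\epi_\ell$.
Moreover, for all $u\in V$ and $a>0$,
\[
\Pr\Big[D\big(\epi_{\ell+1}(u),(Q\epi_\ell)(u)\big)>a\,\theta^{1/p}\Big]
\le2e^{-a^2}.
\]
\end{lemma}

A contraction does not let these errors build up, which gives the accuracy
bound.

\begin{lemma}\label{lem:error}
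Let $\tau\in(0,1]$ and $\theta=c\,\tau/\log^{1+p/2}(n/\tau)$, where $c\in(0,1)$
is a sufficiently small constant depending only on $\alpha$. With probability at
least $1-1/n$, we have $D\big(\epi(s,t),\pi(s,t)\big)^p\le\tau$ for all
$s\in V$.
\end{lemma}

The last lemma is the cost bound of~\cite{rbs}. We reprove it by charging each
push to the output.

\begin{lemma}\label{lem:cost}
Algorithm~\ref{alg:rbs} runs in expected time
$O\big(\theta^{-1}\sum_{u\in V}\lambda(u)\,\pi(u,t)\big)$.
\end{lemma}

The theorems follow by taking $\tau=\delta/900$ and $\tau=\e$, respectively.
Appendix~\ref{sec:appendix} contains all the proofs in full.

\section{Applications}\label{sec:applications}

The applications in~\cite{rbs} carry over, with one run of RBS per target.

\header{Heavy hitters.} Suppose that the threshold
$\delta=\phi\,n\pi(t)\le1$ is given, and report the nodes with
$\epi(s,t)\ge\delta$. By Theorem~\ref{thm:relative}, with high probability this
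includes every $s$ with $\pi(s,t)\ge1.2\,\delta$ and none with
$\pi(s,t)\le0.8\,\delta$. The expected time is $\tilde O(1/\phi)$. A smaller
constant ratio $\tau/\delta$ narrows the gap to any desired constant.

\header{SimRank.} This application needs the individual levels. For $p=1$ and
$\tau=\e$, the proof of Lemma~\ref{lem:error} also gives
$|\epi_\ell(s)-\pi_\ell(s)|\le\e$ for all $s$ and all $\ell\le L$, and
$\pi_\ell(s)\le\e$ for $\ell>L$.

\header{Approximate PPR matrix.} Running Theorem~\ref{thm:additive} for all $n$
targets takes expected time $\tilde O(n\sqrt{\bar d}/\e)$. Replacing $n^2$ by
$n^3$ in the proof of Lemma~\ref{lem:error} affects only the constant $c$, and
makes all the runs succeed together with probability at least $1-1/n$.

\section{Conclusion}

In a suitable distance, RBS is a contraction with uniformly small noise. The
ordinary distance gives the additive error theorem of~\cite{rbs}, and the
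distance between square roots gives the relative error theorem. The only
independence needed is among the amounts that a single node receives in a single
level, given the level before.

\appendix
\section{Appendix}\label{sec:appendix}

\subsection{Proof of Inequality~\eqref{eq:okamoto}}\label{app:tail}
We may assume $\mu>0$. For $z>0$, independence and $1+x\le e^x$ give
$\E[z^B]\le e^{\mu(z-1)}$. Given $b>0$, put $z=\sqrt{b/\mu}$. By Markov's
inequality and $-\ln z\le1/z-1$,
\[
\Pr[z^B\ge z^b]\le e^{\mu(z-1)+b(1/z-1)}=e^{-(\sqrt b-\sqrt\mu)^2}.
\]
The event on the left is $B\ge b$ if $b>\mu$, and $B\le b$ if $b<\mu$. Take
$\sqrt b=\sqrt\mu\pm a$, noting that the lower tail is empty when
$a\ge\sqrt\mu$. \qed

\subsection{Proof of Lemma~\ref{lem:sum}}
This is the triangle inequality $\big|\|X\|_p-\|Y\|_p\big|\le\|X-Y\|_p$ for the
vectors $X_i=(w_ix_i)^{1/p}$ and $Y_i=(w_iy_i)^{1/p}$. \qed

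\subsection{Proof of Lemma~\ref{lem:step}}
Condition on $\epi_\ell$ and fix $u$. The out-neighbors $v$ of $u$ with
$\Delta\ge q(u)$ send their exact amounts, with total $h$, say. Each of the
others sends $q(u)$ with probability $\Delta/q(u)$, independently, since each
$v$ draws its own $r$. Therefore
\[
\epi_{\ell+1}(u)=h+q(u)B,\qquad (Q\epi_\ell)(u)=h+q(u)\mu,
\]
where $B$ is a sum of at most $\dout(u)$ independent $\{0,1\}$-valued variables
and $\mu=\E[B]$. This proves the first claim. By Lemma~\ref{lem:sum}, the
distance between these two numbers is at most $q(u)^{1/p}D(B,\mu)$. For $p=2$ we
have $q(u)\le\theta$ and apply~\eqref{eq:okamoto}. For $p=1$ we have
$q(u)\le\theta/\sqrt{\dout(u)}$ and apply~\eqref{eq:hoeffding}. \qed

\subsection{Proof of Lemma~\ref{lem:error}}
Let $a=\sqrt{\ln(2n^2L)}$ and $\gamma=a\,\theta^{1/p}$. By Lemma~\ref{lem:step}
and a union bound, with probability at least $1-1/n$ all $nL$ pairs $(u,\ell)$
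satisfy $D\big(\epi_{\ell+1}(u),(Q\epi_\ell)(u)\big)\le\gamma$. Assume that they
do. The rest of the argument is deterministic.

Let $\eta_\ell=\max_uD\big(\epi_\ell(u),\pi_\ell(u)\big)$, so that $\eta_0=0$.
Lemma~\ref{lem:sum}, with the weights of row $u$ of $Q$, gives
$D\big((Q\epi_\ell)(u),(Q\pi_\ell)(u)\big)^p\le(1-\alpha)\eta_\ell^p$. Since
$Q\pi_\ell=\pi_{\ell+1}$ and $(1-\alpha)^{1/p}\le1-\alpha/2$, the triangle
inequality yields
\[
\eta_{\ell+1}\le\gamma+(1-\alpha/2)\,\eta_\ell,
\qquad\text{and hence}\qquad
\eta_\ell\le2\gamma/\alpha\quad\text{for all }\ell\le L.
\]
The omitted levels have total $\sum_{\ell>L}\pi_\ell(s)\le(1-\alpha)^{L+1}\le
\theta$, since they require more than $L$ moves. Now apply Lemma~\ref{lem:sum}
with unit weights to the sum over levels, pairing the omitted total with $0$. As
$D(0,y)^p=y$, every $s$ satisfies
\[
D\big(\epi(s,t),\pi(s,t)\big)^p\le\sum_{\ell=1}^L\eta_\ell^p+\theta
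\le\big(L(2a/\alpha)^p+1\big)\theta .
\]
Both $L$ and $a^2$ are $O(\log(n/\theta))$, and
$\log(n/\theta)\le(3+\log\frac1c)\log(n/\tau)$. So the right side is
$O\big(c\,(3+\log\frac1c)^2\big)\cdot\tau$, which is at most $\tau$ for small
$c$. \qed

\subsection{Proof of Lemma~\ref{lem:cost}}
Lemma~\ref{lem:step} and~\eqref{eq:power} give $\E[\epi_\ell]=\pi_\ell$ for
$\ell\le L$, so $\E[\epi(u,t)]\le\pi(u,t)$. Every push to $u$ adds at least
$q(u)$ to $\epi(u,t)$. The number $N$ of pushes therefore satisfies
\[
\E[N]\le\sum_{u}\frac{\E[\epi(u,t)]}{q(u)}
\le\frac1{\alpha\theta}\sum_u\lambda(u)\,\pi(u,t).
\]
Each scan of a list reads at most one entry without pushing to it. Each scan
after the first belongs to a pair $(v,\ell)$ that has itself received a push.
Thus the time is $O(L+N)$. The term $L=O(1/\theta)$ is absorbed because
$\lambda(t)\pi(t,t)\ge\alpha$. \qed

\subsection{Proof of Theorem~\ref{thm:relative}}
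Use Lemma~\ref{lem:error} with $p=2$ and $\tau=\delta/900$. Write $x=\epi(s,t)$,
$y=\pi(s,t)$ and $M=\max\{y,\delta\}$. Then $|\sqrt x-\sqrt y|\le\sqrt M/30$,
and so
\[
|x-y|=|\sqrt x-\sqrt y|\,(\sqrt x+\sqrt y)
\le\frac{\sqrt M}{30}\cdot3\sqrt M=\frac M{10}.
\]
By Lemma~\ref{lem:cost}, the expected time is
$O\big(n\pi(t)\log^2(n/\delta)/\delta\big)$. The average of $n\pi(t)$ over all
targets is $1$. \qed

\subsection{Proof of Theorem~\ref{thm:additive}}
Lemma~\ref{lem:error} with $p=1$ and $\tau=\e$ is the required error bound. By
Lemma~\ref{lem:cost}, the expected time is
$O\big(\e^{-1}\log^{3/2}(n/\e)\sum_u\sqrt{\dout(u)}\,\pi(u,t)\big)$. Since
$\sum_t\pi(u,t)=1$, the sum over $u$ averages to $\frac1n\sum_u\sqrt{\dout(u)}$
over all targets. This is at most $\sqrt{\bar d}$ by the Cauchy--Schwarz
inequality. \qed

\end{document}
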